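# Green's functions, functions of one variable, and real multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bergman, Szegő and Poisson kernels of a finitely connected plane domain are built from finitely many functions of one variable. We determine when the same is true of the Green's function. It is a finite superposition of analytic functions of one variable and addition if and only if the Jacobian of the Schottky double has real multiplication. The same criterion holds for the Riemann theta function of any principally polarized abelian variety. We also prove Bell's conjecture that the Green's function of a multiply connected domain is never elementary, including the case of infinite connectivity.

## 1. Introduction

### 1.1. Previous results

If $f$ is a Riemann map of a simply connected domain, the Green's function is
$$G(z,w)=-\log\left|\frac{f(z)-f(w)}{1-\overline{f(w)}f(z)}\right|.$$
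It is built from functions of one variable. Does any such formula exist for multiply connected domains?

Bell [B1] found formulas of this kind for the Bergman, Szegő and Poisson kernels of finitely connected domains. He then asked whether $G$ has "similar finite complexity … modulo some logarithmic expressions" [B2, §6]. In [B3] he expressed $G$ through one Ahlfors map, but the principal term is an integral of an algebraic function of three variables. That paper ends with the conjecture that "no Green's function associated to a multiply connected domain can be an elementary function". The best negative result I know is that $G$ is not the logarithm of a rational function [B1]. The conjecture concerns $G$ as a function of both points, since $G(\cdot,\infty)$ is elementary on the exterior of any polynomial lemniscate.

If compositions are allowed, the question becomes an instance of the analytic form of Hilbert's thirteenth problem. Every continuous function on a cube is a superposition of *continuous* functions of one variable and addition [K]. For analytic superpositions the classical obstruction is Ostrowski's [O]: they satisfy algebraic differential equations. Theta functions satisfy such equations, so this does not apply to them. Within Beloshapka's theory of analytic complexity [Be], Stepanova [St] constructed differentially algebraic functions that are not superpositions. I know of no earlier result deciding the question for general theta functions or Green's functions.

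### 1.2. Definitions

The **superpositions** at a point of $\mathbb C^m$ form the smallest set of holomorphic germs that contains the coordinates and is closed under addition and under $f\mapsto\phi\circ f$, where $\phi$ is any holomorphic germ of one variable. This set is also closed under products, under division by units, and under substitution. We regard a real-analytic function of $(z,w)$ as a holomorphic germ in $(z,\bar z,w,\bar w)$.

Our negative results hold for a larger class. A formal series in $\mathbb C[[x_1,\dots,x_m]]$ is a **weak superposition** if it is one of the series $y_1,\dots,y_r$ in a system
$$\sum_k\phi_{ik}(x_k)+\sum_j\psi_{ij}(y_j)=0\quad(1\le i\le r),\qquad \det\big(\psi_{ij}'(y_j(0))\big)\ne0. \tag{1}$$
Here $\phi_{ik}$ and $\psi_{ij}$ are formal series in one variable, centered at $0$ and $y_j(0)$.

Naming the intermediate results of a superposition gives a triangular system (1). The same holds for the Taylor series of a superposition of $C^\infty$ functions of one real variable. Systems (1) also allow nonsingular implicit equations, and hence algebraic functions of any number of variables. For $G$ we allow still more: the first sum in (1) may be any series in $(z,\bar z)$ plus any series in $(w,\bar w)$.

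A germ is **elementary** if it ends a finite list of analytic germs that begins with $z,\bar z,w,\bar w$, and in which every later term is one of the following:

- the exponential or a logarithm of an earlier term;
- a root, simple at the base point, of a polynomial whose coefficients are polynomials in earlier terms.

A function elementary in Liouville's sense has this form at a general point. A germ is **relatively elementary** if the list may also begin with arbitrary analytic germs, each depending only on $(z,\bar z)$ or only on $(w,\bar w)$.

Let $\tau$ be a symmetric $g\times g$ matrix with $\operatorname{Im}\tau>0$. Put
$$\Lambda=\mathbb Z^g+\tau\mathbb Z^g,\qquad A=\mathbb C^g/\Lambda,\qquad \theta(v)=\sum_{k\in\mathbb Z^g}e^{\pi i k^{T}\tau k+2\pi i k^{T}v},$$
$$H(v,v')=v^{T}(\operatorname{Im}\tau)^{-1}\overline{v'},\qquad E=\operatorname{Im}H .$$
We say that $A$ has **real multiplication** if some $\mathbb C$-linear map $T$ with $T\Lambda\subset\Lambda$ is self-adjoint for $H$ and has $g$ distinct eigenvalues. Then $\mathbb Q[T]$ is a product of totally real fields of total degree $g$. The condition always holds when $g=1$.

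### 1.3. New results

An *$n$-connected domain* is a domain $\Omega\subset\widehat{\mathbb C}$ whose complement has $n$ components, none of them a point. Its Schottky double $X$ is a compact Riemann surface of genus $g=n-1$.

**Theorem A.** *Let $\Omega$ be $n$-connected, $n\ge2$. The following are equivalent.*

1. *$G$ is a superposition at every point off the diagonal.*
2. *$G$ is a weak superposition at some point off the diagonal.*
3. *The Jacobian of $X$ has real multiplication.*

Let $h_j$ be the harmonic measure of the $j$th boundary component. The *capacitance matrix* is $C_{jk}=\int_\Omega\nabla h_j\cdot\nabla h_k$, for $1\le j,k\le n-1$.

**Corollary B.**

1. *If $n=2$, then $G$ is a superposition.*
2. *If $n=3$, then $G$ is a superposition if and only if either $\det C\in\mathbb Q$ or $C_{11},C_{12},C_{22}$ are linearly dependent over $\mathbb Q$.*
3. *Let $n\ge3$ and $\Omega=\widehat{\mathbb C}\setminus\bigcup_{j=1}^n[e_{2j-1},e_{2j}]$, where $e_1<\dots<e_{2n}$. For almost all endpoints, $G$ is nowhere a weak superposition. This is also the case when the $e_j$ are the zeros of the Laguerre polynomial of degree $2n$.*

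**Theorem C (Bell's conjecture).**

1. *If $\Omega$ is $n$-connected, $n\ge2$, then no germ of $G$ is relatively elementary.*
2. *Let $\Omega\subset\widehat{\mathbb C}$ be any domain that has a Green's function. If some germ of $G$ is elementary, then $\Omega$ is a simply connected domain minus a relatively closed polar set.*

Removing a polar set does not change $G$, so that exception is necessary. Part 1 covers the domain $|z+1/z|<r$ singled out in [B3]. It also answers the question of [B2] negatively, if that question is read as asking for rational and logarithmic combinations of functions of $z$ and functions of $w$.

**Theorem D.** *If $A$ has real multiplication, then $\theta$ is a superposition at every point where $\theta\neq0$. Otherwise $\theta$ is not a weak superposition at any such point.*

Section 2 proves the positive half of Theorem D, and §§3–5 prove the negative half. Sections 6 and 7 treat Green's functions.

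Several ideas are adapted from elsewhere. The use of Kähler differentials follows Ax [A]. Lemma 3.3 is modeled on the finite-dimensionality of the space of abelian relations of a web. Lemma 3.4 is a linear version of a commutator argument for subdirect products [BHMS]. The use of holomorphic 2-forms in §5 is in the spirit of Mumford [M1].

## 2. Real multiplication gives a superposition

**Lemma 2.1.** *Let $B=\mathbb C^d/\Gamma$ be an abelian variety. Let $F$ be meromorphic on $\mathbb C^d$, holomorphic and nonzero at $0$. Suppose $F(x+\gamma)=c_\gamma F(x)$ for $\gamma\in\Gamma$, with constants $c_\gamma$. Then $F$ is a superposition at $0$.*

*Proof.* The function $F(x^1+\dots+x^d)/\prod_kF(x^k)$ of $d$ vector variables is a rational function on $B^d$, regular at the origin. The local ring of a product is a localization of the tensor product of the local rings. So this function is a quotient of polynomials in functions $f(x^k)$, with $f$ regular at $0\in B$, and the denominator is nonzero at the origin. Now set $x^k=x_ke_k$, where $(e_k)$ is the standard basis. ∎

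Let $T$ give real multiplication on $A$, and let $\theta(v_0)\ne0$. The function $\vartheta(v)=\theta(v)\exp\big(\tfrac\pi2v^{T}(\operatorname{Im}\tau)^{-1}v\big)$ satisfies
$$\vartheta(v+\gamma)=c_\gamma e^{\pi H(v,\gamma)}\vartheta(v)\qquad(\gamma\in\Lambda).$$
It suffices to show that $q(v)=\log\vartheta(v_0+v)$ is a superposition at $0$.

Put $\beta(v,v')=q(v+v')-q(v)-q(v')$. Translation by $(\gamma,\gamma')\in\Lambda^2$ multiplies the meromorphic function $e^\beta$ by a constant times $\exp\pi\big(H(v,\gamma')+H(v',\gamma)\big)$. Since $T$ is self-adjoint, the exponentials of
$$\beta(v+v',v'')-\beta(v,v'')-\beta(v',v'')\quad\text{and}\quad\beta(Tv,v')-\beta(v,Tv') \tag{2}$$
have constant multipliers. By Lemma 2.1, both expressions in (2) are superpositions.

For linear maps $f,f':\mathbb C^g\to\mathbb C^g$, let $b(f,f')$ be the class of $\beta(f(x),f'(x))$ in the additive group of germs modulo superpositions. Then $b$ is symmetric and biadditive, and $b(Tf,f')=b(f,Tf')$.

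For a vector $a$ and a linear form $t$, write $at$ for the map $x\mapsto t(x)a$. We have $b(at,a't)=0$, because this is the class of a function of the single variable $t(x)$. Replacing $t$ by $s+t$ gives $b(as,a't)=-b(at,a's)$. Using this twice, we get for every $c\in\mathbb C$
$$b\big((ca)s,a't\big)=-b\big(a(ct),a's\big)=b\big(as,a'(ct)\big). \tag{3}$$

Let $(e_j)$ now be an eigenbasis of $T$, with eigenvalues $\rho_j$ and dual coordinates $x_j$. For $j\ne k$ put $s=x_j/(\rho_j-\rho_k)$. By (3),
$$
\begin{aligned}
b(e_jx_j,e_kx_k)&=b(\rho_je_js,e_kx_k)-b(\rho_ke_js,e_kx_k)\\
&=b(Te_js,e_kx_k)-b(e_js,Te_kx_k)=0 .
\end{aligned}
$$
The class of $q(x)-\sum_jq(x_je_j)$ is $\sum_{j<k}b(e_jx_j,e_kx_k)=0$. Hence $q$ is a superposition. This proves the first half of Theorem D.

## 3. A Liouville principle for functions of one variable

### 3.1. Contact forms

Let $\partial_k=\partial/\partial x_k$ for $1\le k\le m$. Over a field with commuting derivations $\partial_k$, a *module* is a vector space with commuting additive operators $\nabla_k$ such that $\nabla_k(f\alpha)=(\partial_kf)\alpha+f\nabla_k\alpha$. A vector killed by all $\nabla_k$ is *flat*.

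Fix an algebraically closed differential field $U\supset\mathbb C[[x_1,\dots,x_m]]$, with constants $\mathbb C$, over which every finite-dimensional module has a flat basis. Such a field exists because every integrable linear system has a Picard–Vessiot extension, which adds no constants [PS, Appendix D]. Adjoin these extensions successively for all systems, take the algebraic closure, repeat countably often, and take the union.

Flat vectors that are independent over $\mathbb C$ are independent over $U$. To see this, apply the $\nabla_k$ to a shortest relation in which one coefficient is $1$.

Let $\mathcal A^1$ be the space of Kähler differentials of $U$ over $\mathbb C$, and let $(\mathcal A^\bullet,d)$ be the de Rham complex. The operator $d$ sees only algebraic relations: for example, $d(e^{x_1})\ne e^{x_1}dx_1$. For a subfield $L\supset\mathbb C$, let $\mathcal A^1(L)$ be the $L$-span of $dL$. The differentials of a transcendence basis of $L$ form a basis of $\mathcal A^1(L)$, and they remain independent over $U$.

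Put $\mathcal T=\sum_kU\partial_k$, and let $i_\delta$ denote contraction with $\delta$. The space of *contact forms* is
$$I=\{\alpha\in\mathcal A^1: i_\delta\alpha=0\text{ for all }\delta\in\mathcal T\}.$$
We have $\mathcal A^1=I\oplus\bigoplus_kU\,dx_k$, and
$$\kappa(f)=df-\sum_k(\partial_kf)\,dx_k$$
is a derivation $U\to I$. On $I$, the Lie derivative along $\delta\in\mathcal T$ is $\nabla_\delta\alpha=i_\delta d\alpha$. It is $U$-linear in $\delta$ and makes $I$ a module.

Let $\mathfrak c\subset I$ be the $\mathbb C$-space of flat forms, and let $\mathfrak z\subset\mathfrak c$ be the space of closed contact forms. By the independence property above, $U\otimes_{\mathbb C}\bigwedge^p_{\mathbb C}\mathfrak c$ embeds in $\mathcal A^p$.

For $t\in U\setminus\mathbb C$, the field of "functions of $t$" is
$$L_t=\{f\in U:\operatorname{grad}f\in U\operatorname{grad}t\},\qquad \operatorname{grad}=(\partial_1,\dots,\partial_m).$$
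For $f\in L_t$ write $\operatorname{grad}f=f'\operatorname{grad}t$. Symmetry of second derivatives shows that $f'\in L_t$. Put
$$I_t=I\cap\mathcal A^1(L_t),\qquad M_t=UI_t,\qquad \mathfrak c_t=\mathfrak c\cap M_t .$$
These depend only on the line $U\operatorname{grad}t$. The space $I_t$ is spanned over $L_t$ by the forms $df-f'dt=\kappa(f)-f'\kappa(t)$, and
$$\nabla_\delta(df-f'dt)=(\delta t)(df'-f''dt).$$
Hence $M_t$ is a submodule of $I$, and
$$\nabla_\delta I_t=0\quad\text{whenever }\delta t=0. \tag{4}$$

**Lemma 3.1.** *If $f$ is a weak superposition, then $\kappa(f)\in\sum_tM_t$.*

*Proof.* For a series $y$ and a one-variable series $\psi$, we have $\kappa(\psi(y))\equiv\psi'(y)\kappa(y)$ modulo $\sum_tM_t$. Also $\kappa(x_k)=0$. Apply $\kappa$ to (1) and invert the matrix $(\psi'_{ij}(y_j))$. ∎

**Lemma 3.2.**

1. *$\mathfrak c_t\subset\mathcal A^1(L_t)$.*
2. *$d\mathfrak c\subset\bigwedge^2_{\mathbb C}\mathfrak c$ and $d\mathfrak c_t\subset\bigwedge^2_{\mathbb C}\mathfrak c_t$.*
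3. *If $\operatorname{grad}s$ and $\operatorname{grad}t$ are independent over $U$, then $L_s$ and $L_t$ are linearly disjoint over $\mathbb C$, and $\mathfrak c_s\cap\mathfrak c_t=0$.*

*Proof.* (1) Expand $\alpha\in\mathfrak c_t$ in an $L_t$-basis of $I_t$, with coefficients in $U$. By (4), the coefficients are killed by every $\delta$ with $\delta t=0$. So they lie in $L_t$.

(2) Let $\alpha\in\mathfrak c$. Then $d\alpha$ is killed by every $i_\delta$ and by every Lie derivative along $\mathcal T$. In particular we can write $d\alpha=\sum a_j\wedge b_j$, where all the $a_j,b_j$ lie in $I$ and are independent over $U$. Let $S$ be their span. Differentiating gives
$$\sum_j(\nabla_ka_j\otimes b_j-\nabla_kb_j\otimes a_j)=0\quad\text{in }(I/S)\otimes_U S .$$
Hence $S$ is a submodule, and it has a flat basis. The coefficients of $d\alpha$ in that basis are constant.

If $\alpha\in\mathfrak c_t$, then $d\alpha\in\bigwedge^2\mathcal A^1(L_t)$ by (1). The space $S$ consists of the contractions of $d\alpha$ with linear functionals, so $S\subset I\cap U\mathcal A^1(L_t)=M_t$.

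(3) Choose $\delta\in\mathcal T$ with $\delta s=0$ and $\delta t=1$. It kills $L_s$, and it acts on $L_t$ as $f\mapsto f'$, with kernel $\mathbb C$. Elements of $L_t$ that are independent over $\mathbb C$ therefore have nonzero Wronskian, so they are independent over $L_s$. It follows that transcendence bases of $L_s$ and $L_t$ are jointly algebraically independent. Thus $U\mathcal A^1(L_s)\cap U\mathcal A^1(L_t)=0$. ∎

### 3.2. Decomposing flat forms

Fix $t_1,\dots,t_N\in U\setminus\mathbb C$ with pairwise independent gradients. Write $L_i,I_i,M_i,\mathfrak c_i$ for the objects attached to $t_i$.

**Lemma 3.3.** *If $\alpha\in\mathfrak c$ lies in $U\mathfrak z+\sum_iM_i$, then $\alpha\in\mathfrak z+\sum_i\mathfrak c_i$.*

*Proof.* Filter the ring $\mathcal D=U[\nabla_1,\dots,\nabla_m]$ by order. Its graded ring is a polynomial ring over $U$. A finitely generated $\mathcal D$-module has a characteristic variety $\operatorname{Ch}\subset U^m$, the support of its graded module for a good filtration. In a short exact sequence, the characteristic variety of the middle term is the union of the other two [HTT, Appendix D]. By the Nullstellensatz, a module with $\operatorname{Ch}\subset\{0\}$ is finite-dimensional over $U$.

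For $\beta\in I_i$, (4) gives $\operatorname{Ch}(\mathcal D\beta)\subset U\operatorname{grad}t_i$. For flat $\beta$ we have $\operatorname{Ch}(\mathcal D\beta)\subset\{0\}$.

Write $\alpha=\nu+\sum\mu_i$ with $\nu\in U\mathfrak z$ and $\mu_i\in M_i$. Each $\mu_i$ lies both in $M_i$ and in $U\mathfrak c+\sum_{j\ne i}M_j$. Therefore
$$\operatorname{Ch}(\mathcal D\mu_i)\subset U\operatorname{grad}t_i\cap\Big(\{0\}\cup\bigcup_{j\ne i}U\operatorname{grad}t_j\Big)=\{0\}.$$
So $\mathcal D\mu_i$ is a finite-dimensional submodule of $M_i$. It has a flat basis, whence $\mu_i\in U\mathfrak c_i$. Finally, $\mathfrak c\cap U(\mathfrak z+\sum\mathfrak c_i)=\mathfrak z+\sum\mathfrak c_i$. ∎

For a $\mathbb C$-linear functional $a$ on $\mathfrak c$, define $D_a:\mathfrak c\to\mathfrak c$ by $D_a\alpha=i_ad\alpha$, using Lemma 3.2(2). Call $\alpha\in\mathfrak c$ *nilpotent* if, for some $k$, every product of $k$ operators $D_a$ kills $\alpha$.

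**Lemma 3.4.** *If $\alpha_i\in\mathfrak c_i$ and $\alpha=\sum\alpha_i$ is nilpotent, then each $\alpha_i$ is nilpotent.*

*Proof.* We treat $\alpha_1$. Suppose all products of length $k$ kill $\alpha$, and consider any product
$$D=D_{a_2}\cdots D_{a_N}D_{b_1}\cdots D_{b_k}.$$
Each $D_a$ preserves $\mathfrak c_j$, and its action there depends only on $a|_{\mathfrak c_j}$. Since $\mathfrak c_1\cap\mathfrak c_j=0$ for $j\ge2$, we may change $a_j$ so that it vanishes on $\mathfrak c_j$ without changing it on $\mathfrak c_1$. This does not change $D\alpha_1$. After the change, $D$ kills $\alpha$ and $\alpha_2,\dots,\alpha_N$. Hence $D\alpha_1=0$. ∎

Call a subspace $\mathfrak a\subset\mathfrak c$ a *nilpotent system* if it is finite-dimensional, consists of nilpotent forms, and satisfies $d\mathfrak a\subset\bigwedge^2\mathfrak a$. Finite sums of nilpotent systems are nilpotent systems.

Every nilpotent $\alpha\in\mathfrak c_i$ lies in a nilpotent system contained in $\mathfrak c_i$, namely the span of $\alpha$ and its images under products of the $D_a$. This span is finite-dimensional because long products kill $\alpha$, and because the forms $D_a\beta$ fill a finite-dimensional space for each fixed $\beta$.

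## 4. The cohomological obstruction

For a smooth connected complex algebraic variety $Y$, let $W(Y)=W_1H^1(Y,\mathbb Q)$. This is a Hodge structure of weight one, functorial in $Y$, and equal to $H^1$ of any smooth compactification. Its $(1,0)$-part is the space of holomorphic 1-forms on that compactification. These are regular algebraic forms on $Y$, and pullback of classes agrees with pullback of forms.

We use the following theorem of Morgan and Hain, in the form given in [H]; see also [PSt, Chapter 8].

> Let $\mathfrak j$ be the augmentation ideal of $\mathbb Q\pi_1(Y,y)$. The algebras $\mathbb Q\pi_1(Y,y)/\mathfrak j^{s+1}$ carry mixed Hodge structures that are compatible with multiplication and truncation and are natural for pointed morphisms. The induced structure on $\mathfrak j/\mathfrak j^2=H_1(Y,\mathbb Q)$ is the usual one.

Since $H_1(Y)$ has weights $-1$ and $-2$, the space $\mathfrak j^2/\mathfrak j^{s+1}$ has weights at most $-2$. So $(\mathfrak j/\mathfrak j^{s+1})^*$ has weights at least $1$, and its weight-one subspace is $W(Y)$. Deligne's bigrading of a mixed Hodge structure is preserved by all morphisms [PSt, §3.1]. Projecting onto its summands of type $(1,0)$ and $(0,1)$ gives a map
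$$\Pi_Y:(\mathfrak j/\mathfrak j^{s+1})^*\otimes\mathbb C\longrightarrow W(Y)_{\mathbb C}. \tag{5}$$
This map is natural for pointed morphisms and is the identity on $W(Y)_{\mathbb C}$.

Now let $u=(u_1,\dots,u_g)\in\mathbb C[[x]]^g$ with $\theta(u(0))\ne0$, and put $\ell=\log\theta(u)$. The complement $A^\circ$ of the theta divisor is affine, and $f\mapsto f(u)$ is a homomorphism $\mathcal O(A^\circ)\to U$. If a subalgebra $B\subset U$ contains its image, we obtain a morphism $p:\operatorname{Spec}B\to A^\circ\subset A$. We regard $E$ as an element of $\bigwedge^2H^1(A,\mathbb Q)$.

**Proposition 4.1.** *Suppose that $\kappa(\ell)$ and all $\kappa(u_j)$ lie in $U\mathfrak z+\sum_{i=1}^NM_i$. Then there are smooth finitely generated $\mathbb C$-algebras $B_i\subset L_i$ and $B\subset U$, with $B_i\subset B$, such that $Y=\operatorname{Spec}B$, $Y_i=\operatorname{Spec}B_i$ and the induced maps $p:Y\to A$, $p_i:Y\to Y_i$ satisfy*
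$$p^*E\in\sum_ip_i^*\textstyle\bigwedge^2W(Y_i)_{\mathbb C}\quad\text{in }\bigwedge^2W(Y)_{\mathbb C}. \tag{6}$$
*Each $B_i$ may be required to contain a given finite subset of $L_i$.*

The relation (6) holds in the exterior square of $W(Y)$, before taking cup products.

*Proof. Step 1: the forms attached to $\theta$.* On $A^\circ$ consider the closed regular algebraic forms
$$\omega_j=dv_j,\qquad \eta_j=\sum_k\frac{\partial^2\log\theta}{\partial v_j\partial v_k}\,dv_k .$$
By symmetry, $\sum\eta_j\wedge\omega_j=0$. Write lattice vectors as $\gamma=\gamma'+\tau\gamma''$, so that $E=\sum\gamma_j''\wedge\gamma_j'$. Along a loop in $A^\circ$ whose class in $A$ is $\gamma$, the period of $\omega_j$ is $\gamma_j$ and that of $\eta_j$ is $-2\pi i\gamma''_j$. So their classes come from $H^1(A,\mathbb C)$, and
$$\sum_j[\eta_j]\wedge[\omega_j]=-2\pi i\,E. \tag{7}$$

We use the same letters for the images of $\omega_j,\eta_j$ in $\mathcal A^1$. Put $\zeta_j=(\partial\log\theta/\partial v_j)(u)$. By the chain rule,
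$$\xi_j=du_j-\omega_j\quad\text{and}\quad\chi_j=d\zeta_j-\eta_j$$
are contact forms. They are closed, so they lie in $\mathfrak z$. Define
$$
\begin{aligned}
\lambda&=d\ell-\sum\zeta_j\omega_j-\sum u_j\chi_j\\
&=\kappa(\ell)-\sum\zeta_j\kappa(u_j)+\sum\zeta_j\xi_j-\sum u_j\chi_j .
\end{aligned}
$$
The second expression shows that $\lambda\in U\mathfrak z+\sum M_i$. The first gives
$$d\lambda=-\sum(\chi_j+\eta_j)\wedge\omega_j+\sum\chi_j\wedge du_j=\sum\chi_j\wedge\xi_j .$$
Thus $\lambda$ is flat and nilpotent. By Lemmas 3.3 and 3.4, $\lambda$ differs by a closed form from a sum of nilpotent forms $\lambda_i\in\mathfrak c_i$.

Choose nilpotent systems $\mathfrak a_i\subset\mathfrak c_i$ containing $\lambda_i$. Let $\mathfrak a$ be the nilpotent system spanned by all the $\mathfrak a_i$, $\xi_j$ and $\chi_j$. Then
$$\sum_j\chi_j\wedge\xi_j=\sum_id\lambda_i\in\sum_i\textstyle\bigwedge^2\mathfrak a_i\quad\text{in }\bigwedge^2_{\mathbb C}\mathfrak a. \tag{8}$$

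*Step 2: algebraic models.* By Lemma 3.2(1), we can choose a finitely generated $B_i\subset L_i$, containing the prescribed elements, such that $\mathfrak a_i$ consists of regular forms on $Y_i$. We make it smooth by inverting an element. In the same way, choose a smooth finitely generated $B\subset U$ containing all the $B_i$, $u_j$, $\zeta_j$ and the image of $\mathcal O(A^\circ)$. Regular forms on these varieties inject into $\mathcal A^\bullet$, so our identities among the forms in $\mathfrak a_i$ and $\mathfrak a$ hold on $Y_i$ and $Y$. Fix $y\in Y(\mathbb C)$, and take $p_i(y)$ as the base point of $Y_i$.

*Step 3: monodromy.* The rule $\alpha([a,b])=-d\alpha(a,b)$ makes $\mathfrak a^*$ a Lie algebra, because $d^2=0$. It is nilpotent because the forms in $\mathfrak a$ are nilpotent. The tautological $\mathfrak a^*$-valued 1-form $\varpi$ on $Y$ satisfies $d\varpi+\frac12[\varpi,\varpi]=0$. It therefore has a monodromy homomorphism
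$$\rho:\pi_1(Y,y)\to\exp(\mathfrak a^*)$$
to the corresponding unipotent group.

For $\alpha\in\mathfrak a$ put $\phi_\alpha(\gamma)=\alpha(\log\rho(\gamma))$. Regular functions on a unipotent group are matrix coefficients of unipotent representations. So the linear extension of $\phi_\alpha$ kills $\mathfrak j^{s+1}$ for large $s$. Using (5), define a linear map
$$\operatorname{per}:\mathfrak a\to W(Y)_{\mathbb C},\qquad \operatorname{per}(\alpha)=\Pi_Y(\phi_\alpha).$$

If $\alpha$ lies in a smaller nilpotent system $\mathfrak b\subset\mathfrak a$, then $\phi_\alpha$ can be computed from $\mathfrak b$. Indeed, $\mathfrak a^*\to\mathfrak b^*$ is a Lie homomorphism that carries one tautological form to the other. This has two consequences.

First, for $\alpha\in\mathfrak a_i$ the function $\phi_\alpha$ is pulled back from the corresponding function on $\pi_1(Y_i)$. By naturality of (5),
$$\operatorname{per}(\mathfrak a_i)\subset p_i^*W(Y_i)_{\mathbb C}.$$

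Second, for closed $\alpha$ we may take $\mathfrak b=\mathbb C\alpha$, and then $\phi_\alpha(\gamma)=\int_\gamma\alpha$. Since $u_j$ and $\zeta_j$ are regular functions on $Y$, we get
$$\operatorname{per}(\xi_j)=-p^*[\omega_j],\qquad\operatorname{per}(\chi_j)=-p^*[\eta_j].$$

Apply $\bigwedge^2\operatorname{per}$ to (8) and use (7). This gives (6). ∎

## 5. A superposition forces real multiplication

**Proposition 5.1.** *Let $u$ and $\ell$ be as in §4. Suppose that $\kappa(\ell)$ and all $\kappa(u_j)$ lie in $\sum_tM_t$. Suppose also that no nonzero constant holomorphic 2-form on $\mathbb C^g$ pulls back to zero under the formal map $u$. Then $A$ has real multiplication.*

*Proof.* Only finitely many $M_t$ are involved. Keeping one $t$ for each gradient line, we may apply Proposition 4.1 and obtain (6).

*Step 1: natural operators.* On a rational Hodge structure of weight one, let $J$ be the real operator that acts as $i$ in type $(1,0)$ and as $-i$ in type $(0,1)$. For a $\mathbb Q$-linear map $\epsilon:\mathbb R\to\mathbb Q$, let $J_\epsilon$ be the rational operator obtained by applying $\epsilon$ to the entries of $J$ in a rational basis. A rational linear map that intertwines the operators $J$ also intertwines the operators $J_\epsilon$. In particular $p^*$ and the $p_i^*$ do so.

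Let $r$ be a noncommutative polynomial in the $J_\epsilon$ with rational coefficients. Let it act on exterior squares by $r\cdot(a\wedge b)=ra\wedge b+a\wedge rb$. Applying $r$ to (6) and taking components of type $(2,0)$ gives
$$p^*(r\cdot E)^{2,0}\in\sum_ip_i^*\textstyle\bigwedge^2W^{1,0}(Y_i).$$
Map this relation to $\mathcal A^2$ by the wedge product of forms, and evaluate on $(\partial_k,\partial_l)$. The right side gives zero, because any two elements of $L_i$ have proportional gradients. The left side gives the coefficients of the pullback under $u$ of the constant form $(r\cdot E)^{2,0}$. By hypothesis, this form is zero. Since $r\cdot E$ is real, it has type $(1,1)$.

Now transpose. From here on, $J$ is multiplication by $i$ on $\Lambda_{\mathbb R}=\mathbb C^g$, and $R\subset\operatorname{End}(\Lambda_{\mathbb Q})$ is the unital algebra generated by the $J_\epsilon$. Note that $J\in R_{\mathbb R}$. Let $\dagger$ denote the adjoint for $E$. From $J^\dagger=-J$ we get $J_\epsilon^\dagger=-J_\epsilon$, so $R^\dagger=R$. We have shown that for every $r\in R$ the form
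$$E(rv,v')+E(v,rv')=E\big((r+r^\dagger)v,v'\big)$$
is $J$-invariant. Hence $r+r^\dagger$ commutes with $J$. Being rational, it commutes with every $J_\epsilon$. Therefore
$$\text{every }\dagger\text{-symmetric element of }R_{\mathbb R}\text{ is central in }R_{\mathbb R}. \tag{9}$$

*Step 2: linear algebra.* The adjoint for the inner product $\operatorname{Re}H(v,v')=E(Jv,v')$ is $r^*=J^{-1}r^\dagger J$. It preserves $R_{\mathbb R}$. So $\mathbb C^g$ is an orthogonal sum of irreducible $R_{\mathbb R}$-modules, and these are complex subspaces. We claim that each such module $V$ is a complex line.

Write $R_{\mathbb R}=R_+\oplus R_-$, where $R_+$ commutes and $R_-$ anticommutes with $J$. Both parts are stable under $\dagger$.

By (9), a $\dagger$-symmetric element is central and self-adjoint, so it acts on $V$ as a real scalar. If $r\in R_+$, then $r+r^\dagger$ and $J(r-r^\dagger)$ are $\dagger$-symmetric. So $R_+$ acts on $V$ by complex scalars.

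If $r\in R_-$, then $r+r^\dagger$ both commutes and anticommutes with $J$. So $r^\dagger=-r$, and $r^*=r$.

If $R_-$ kills $V$, the claim follows. Otherwise some self-adjoint $r\in R_-$ has an eigenvector $v\in V$ with real eigenvalue $c\ne0$. For every $r'\in R_-$ we have $r'r\in R_+$, so $r'v=c^{-1}r'rv\in\mathbb Cv$. Thus $\mathbb Cv$ is a submodule, and $V=\mathbb Cv$.

Let $T_0$ act on these $g$ lines by $g$ distinct real scalars. Then $T_0$ commutes with $R$ and $T_0^\dagger=T_0$. These are rational linear conditions, so they have rational solutions $T$ arbitrarily close to $T_0$. Such a $T$ is $\mathbb C$-linear and self-adjoint for $H$. If it is close enough to $T_0$, its eigenvalues are distinct. A nonzero integer multiple of $T$ preserves $\Lambda$. ∎

**End of the proof of Theorem D.** Suppose $\theta$ is a weak superposition at $v_0$, with $\theta(v_0)\ne0$. Take $m=g$ and $u=v_0+x$. Then $\kappa(u_j)=0$, and Lemma 3.1 gives $\kappa(\ell)=\kappa(\theta(u))/\theta(u)\in\sum_tM_t$. By Proposition 5.1, $A$ has real multiplication. ∎

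## 6. The Green's function

Let $\Omega$ be $n$-connected, $n\ge2$. Regard it as one half of its double $X$, and let $\sigma$ be the antiholomorphic involution of $X$. Let $A$ be the Jacobian of $X$, and let $a=(a_1,\dots,a_g)$ be the multivalued Abel map. We first recall the classical expression for $G$ in terms of $\theta$.

Fix $z_0\ne w_0$ in $\Omega$. The theta divisor is irreducible and is invariant under no nonzero translation, and the Abel map $X\to A$ is injective. So we can choose $e$ with $\theta(e)=0$ such that
$$\theta(e+a(p)-a(q))\ne0\quad\text{for }p\in\{z_0,\sigma z_0\},\ q\in\{w_0,\sigma w_0\}.$$
By Riemann's theorem [M2, Chapter II, §3], the divisor of $\theta(e+a(p)-a(q))$ on $X\times X$ is the diagonal, with multiplicity one, plus finitely many fibers of the two projections. The function
$$\Psi(p,q)=\log|\theta(v)|-\pi(\operatorname{Im}v)^{T}(\operatorname{Im}\tau)^{-1}\operatorname{Im}v,\qquad v=e+a(p)-a(q),$$
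is single-valued.

Let $w$ be near $w_0$, and extend $G(\cdot,w)$ to $X$ by odd reflection. The function $G(\cdot,w)+\Psi(\cdot,w)-\Psi(\cdot,\sigma w)$ is harmonic on all of $X$. Indeed, the logarithmic singularities cancel, and the difference of the quadratic terms is affine in $\operatorname{Im}a(\cdot)$. So this function is constant:
$$G(z,w)=-\Psi(z,w)+\Psi(z,\sigma w)+c(w). \tag{10}$$
Setting $z=z_0$ shows that $c$ is real-analytic near $w_0$. Subtracting the same identity at $\sigma z$ gives
$$2G(z,w)=-\Psi(z,w)+\Psi(z,\sigma w)+\Psi(\sigma z,w)-\Psi(\sigma z,\sigma w). \tag{11}$$

Let $G^\flat\in\mathbb C[[z-z_0,w-w_0]]$ be the series obtained from $G$ by setting $\bar z=\bar z_0$ and $\bar w=\bar w_0$. The logarithmic term of $\Psi(z,\sigma w)$ is a function of $(z,\bar w)$ plus a function of $(\bar z,w)$. So (10) gives
$$G^\flat=-\tfrac12\ell+\sum_{\text{finite}}f_j(z)\tilde f_j(w),\qquad\ell=\log\theta(u),\quad u=e+a(z)-a(w). \tag{12}$$
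In the notation of §3, with $m=2$, it follows that
$$\kappa(u_j)\in M_z+M_w,\qquad\kappa(\ell)+2\kappa(G^\flat)\in M_z+M_w. \tag{13}$$

**Proof of Theorem A.** (3)⇒(1). By Theorem D, $\log\theta$ is a superposition near each of the four points that occur in (11). Its complex conjugate is a superposition in the conjugate variables. In each term of (11), every component of $v$ and of $\bar v$ is a sum of functions of one of the variables $z,\bar z,w,\bar w$. So $G$ is a superposition at $(z_0,w_0)$.

(1)⇒(2) is immediate.

(2)⇒(3). Set $\bar z=\bar z_0$ and $\bar w=\bar w_0$ in the system that defines $G$. The determinant at the base point is unchanged, so $G^\flat$ is a weak superposition. By Lemma 3.1 and (13), $\kappa(\ell)$ and the $\kappa(u_j)$ lie in $\sum_tM_t$.

A constant form $\sum c_{jk}\,dv_j\wedge dv_k$, with $(c_{jk})$ skew, pulls back to
$$-2\sum c_{jk}a_j'(z)a_k'(w)\,dz\wedge dw .$$
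The $a_j'$ are linearly independent, so this vanishes only if all $c_{jk}=0$. Now apply Proposition 5.1. ∎

**Proof of Corollary B.** Part 1 is the case $g=1$.

For part 2, the forms $\partial h_j=\frac12(dh_j+i\,{*dh_j})$ extend by reflection to a basis of holomorphic differentials on $X$. Take disjoint arcs from the last boundary component to the others. Their doubles, together with the first $g$ boundary curves, form a symplectic homology basis. The periods of $\partial h_j$ on these cycles are $\delta_{jk}$ and $\frac i2C_{jk}$. So we may take $\tau=\frac i2C$.

A $\mathbb C$-linear map that sends $\mathbb Q^g$ into $\Lambda_{\mathbb Q}$ has the form $T=P+iCQ$, with $P$ and $Q$ rational. It is self-adjoint exactly when $PC=CP^{T}$ and $Q^{T}=-Q$. In that case $T\cdot iC=iCP^{T}-CQC$. So $T$ preserves $\Lambda_{\mathbb Q}$ exactly when $CQC$ is rational.

For $g=2$ we have $CQC=(\det C)Q$, and a self-adjoint map has distinct eigenvalues exactly when it is not scalar. If $\det C\in\mathbb Q$, take $P=0$ and $Q\ne0$. If $\det C\notin\mathbb Q$, then $Q=0$, and we need a nonscalar rational $P$ with
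$$P_{21}C_{11}+(P_{22}-P_{11})C_{12}-P_{12}C_{22}=0 .$$
Such a $P$ exists exactly when $C_{11},C_{12},C_{22}$ are dependent over $\mathbb Q$.

In part 3 the double is the curve $y^2=F(x)=\prod(x-e_j)$. Zarhin [Z] proved that if a polynomial $F$ of degree $d\ge5$ has Galois group $S_d$ over a field of characteristic zero, then the Jacobian of $y^2=F(x)$ has geometric endomorphism ring $\mathbb Z$. This rules out real multiplication. Almost all tuples $(e_j)$ are algebraically independent over $\mathbb Q$, and then $F$ has group $S_{2n}$ over the field generated by its coefficients. The Laguerre polynomial of degree $2n$ has simple real zeros, and its group over $\mathbb Q$ is $S_{2n}$ by Schur's theorem [S]. ∎

## 7. Proof of Theorem C

### Part 1

Suppose $G$ is relatively elementary at $(z_0,w_0)$, and set $\bar z=\bar z_0$, $\bar w=\bar w_0$ in the defining list. We claim that each term $y$ of the resulting list satisfies
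$$\kappa(y)\in U\mathfrak z+M_z+M_w .$$
This holds for the initial terms, which are functions of $z$ or of $w$. It passes to simple roots because $\kappa$ is a derivation. It passes to exponentials and logarithms because, if $y=e^{f}$, then
$$\kappa(y)/y-\kappa(f)=dy/y-df\in\mathfrak z .$$
In particular it holds for $G^\flat$. By (13), Proposition 4.1 applies with $N=2$, $t_1=z$ and $t_2=w$.

Expansion at $z_0$ and at $w_0$ embeds the function field of $X$ in $L_z$ and in $L_w$. So we may take $B_1,B_2$ large enough that these embeddings define dominant maps $Y_i\to X$. Let
$$f_i:H^1(A,\mathbb Q)=H^1(X,\mathbb Q)\to W(Y_i)$$
be the induced maps. By Lemma 3.2(3), the map $Y\to Y_1\times Y_2$ is also dominant. A dominant map is injective on holomorphic 1-forms, and hence on $W$. Thus the $f_i$ are injective, and $W(Y_1)\oplus W(Y_2)$ embeds in $W(Y)$.

Since $u=e+a(z)-a(w)$, the map $p^*$ equals $(f_1,-f_2)$, with values in this direct sum. Regard $E$ as a skew tensor. The component of $p^*E$ in the mixed summand $W(Y_1)\otimes W(Y_2)$ of the exterior square is $-(f_1\otimes f_2)(E)$. This is nonzero because $g\ge1$, which contradicts (6). ∎

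### Part 2

Let $G$ be elementary at $(z_0,w_0)$. The defining list generates a field of finite transcendence degree over $\mathbb C$ that is stable under $\partial_w$. Hence there is a nonzero polynomial $Q$ in $d$ variables, with constant coefficients, such that
$$Q(\partial_wG,\dots,\partial_w^dG)=0. \tag{14}$$

*The periods span a finite-dimensional space.* Let $\Delta$ be a small disc about $w_0$ with $\overline\Delta\subset\Omega\setminus\{z_0\}$. Off the diagonal, $G_w$ is harmonic in $z$ and holomorphic in $w$, and $G_{zw}$ is holomorphic in both variables. Setting $\bar z=\bar z_0$ turns $G_w$ into
$$f(z,w)=G_w(z_0,w)+\int_{z_0}^zG_{zw}(s,w)\,ds .$$
By (14), $Q(f,\partial_wf,\dots,\partial_w^{d-1}f)=0$. This identity persists when $z$ is continued around a loop $\gamma$ in $\Omega\setminus\overline\Delta$. The continuation adds to $f$ the function
$$F_\gamma(w)=\partial_w\oint_\gamma G_z(z,w)\,dz .$$
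The $F_\gamma$ form an additive group of holomorphic functions on $\Delta$. Suppose $d$ of them were linearly independent, and choose $w$ where their Wronskian is nonzero. Then $Q$ would vanish on a translate of the integer span of a basis of $\mathbb C^d$, forcing $Q=0$. So the $F_\gamma$ span a space of dimension less than $d$.

*Reduction to finite connectivity.* Let $K=\widehat{\mathbb C}\setminus\Omega$. It is nonpolar because $G$ exists. For a relatively clopen set $K'\subset K$, let $h_{K'}$ be the harmonic measure of $K'\cap\partial\Omega$. Take a smoothly bounded neighborhood of $K'$ whose closure misses $\overline\Delta$ and $K\setminus K'$. By Green's formula on a smooth exhaustion of $\Omega$, for $w\in\Delta$ the value $h_{K'}(w)$ is a fixed multiple of $\oint G_z\,dz$ over the boundary of this neighborhood. That boundary is homologous in $\Omega\setminus\overline\Delta$ to a loop based at $z_0$. A real harmonic function is determined up to a constant by its derivative $\partial_w$. Hence the $h_{K'}$ span a finite-dimensional space.

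By Kellogg's theorem, $h_{K'}$ has boundary values $1_{K'}$ outside a polar set [R, Chapter 4]. So disjoint nonpolar clopen sets have linearly independent harmonic measures. There is therefore a partition $K=K_1\cup\dots\cup K_n$ into nonpolar clopen sets with $n$ maximal.

By maximality, whenever $K_i$ is split into two clopen sets, exactly one of them is polar. Let $K_i^*$ be the intersection of the nonpolar clopen subsets of $K_i$. A compact metric space has only countably many clopen subsets, so $K_i\setminus K_i^*$ is polar and $K_i^*$ is nonpolar. The set $K_i^*$ is an intersection of clopen sets, and no clopen subset of $K$ splits it. So it is a quasi-component of the compact set $K$, hence a component. Being nonpolar, it is not a point.

The open set $\Omega^*=\widehat{\mathbb C}\setminus\bigcup K_i^*$ contains $\Omega$, and $\Omega^*\setminus\Omega$ is polar. In particular $\Omega$ is dense in $\Omega^*$, so $\Omega^*$ is connected. Thus $\Omega^*$ is an $n$-connected domain whose Green's function restricts to $G$. By part 1, $n=1$. ∎
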